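\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Ar}{\mathbf A_{\mathrm r}}
\newcommand{\Ah}{\mathbf A_{\mathrm h}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short construction of slow-moving pattern interfaces in every direction for a two-dimensional Swift--Hohenberg-type equation}
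\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilder and Jansen constructed slow fronts behind which rolls or hexagons invade the trivial state of a planar Swift--Hohenberg-type equation. We give a short, self-contained proof of their main theorem. It rests on one lower bound for a scalar Fourier symbol, one algebraic identity for the quadratic nonlinearity, and the contraction principle. No spectral projections, semigroups or normal forms enter the reduction, and all speeds and directions are treated at once. In particular, the rationality condition on the direction can be dropped. We also show that the reduced equations in general contain two quadratic gradient terms that are absent from the original statement.
\end{abstract}

\noindent\textbf{Keywords:} pattern formation, Swift--Hohenberg equation, modulating fronts, centre manifolds.\\
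\textbf{MSC:} 35B36, 35B32, 37L10, 34C37, 35Q56.

\tableofcontents

\section{Introduction}

At a Turing instability, a homogeneous state gives way to stripes or hexagons, and the new pattern often spreads behind a planar front \cite{CH93}. The standard model for this process is the Swift--Hohenberg equation, which we take in the form
\begin{equation}\label{eq:SH}
\partial_t u=-(1+\Delta)^2u+\eps^2\mu_0u+N^\eps(u),\qquad x\in\R^2,\quad 0<\eps\ll1 .
\end{equation}
Here $N^\eps(u)=N_2^\eps(u,u)+N_3^\eps(u,u,u)+\dots$ is a real polynomial of fixed degree in $u$ and its derivatives up to order three. The forms $N_2^\eps$ and $N_3^\eps$ are symmetric, and the coefficients of $N^\eps$ differ from those of $N^0$ by $\Ocal(\eps)$.

Hilder and Jansen \cite{HJ26} construct fronts of \eqref{eq:SH} with speed of order $\eps$ in each direction $d=(\cos\theta,\sin\theta)$ with $\cot\theta\in\sqrt3\,\Q$. The purpose of this paper is to prove their main theorem \cite[Sec.~4.5]{HJ26} by a much shorter route. None of their results is used in the proof.

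\subsection{Formal amplitude system and nonlinear waves}

Let $\Gamma$ be the lattice generated by $k_1=(1,0)$ and $k_{2,3}=\frac12(-1,\pm\sqrt3)$. Its points on the unit circle are $\Gamma_0=\{\pm k_1,\pm k_2,\pm k_3\}$. Let $\T$ be the torus whose Fourier modes are $e^{i\gamma\cdot p}$, $\gamma\in\Gamma$. We write $[U]_j$ for the Fourier coefficient of $U$ at $k_j$, and $P$ for the projection onto the modes in $\Gamma_0$. We also put
\[
\Lambda_0=1+\Delta_p,\qquad E(A)=\sum_{j=1}^3A_je^{ik_j\cdot p}+c.c.\quad(A\in\C^3).
\]
Define the symbol $n^\eps$ by $N_2^\eps(e^{ik\cdot x},e^{ik'\cdot x})=n^\eps(k,k')e^{i(k+k')\cdot x}$. Throughout, we make the two assumptions of \cite{HJ26}.

\begin{assumption}\label{ass:1}
$N^\eps(u\circ O)=N^\eps(u)\circ O$ for all $O\in\mathrm O(2)$.
\end{assumption}

\begin{assumption}\label{ass:2}
There is $\beta_2\in\R$ such that $2n^\eps(k_1,k_2)=\eps\beta_2+\Ocal(\eps^2)$.
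\end{assumption}

Fix any unit vector $d$ and any $c_0>0$, and let $a_j=d\cdot k_j$. We seek solutions
\[
u(t,x)=\eps\,U(\Xi,x),\qquad \Xi=\eps(d\cdot x-\eps c_0t),
\]
with a real profile $U(\Xi,p)$ on $\R\times\T$. The gradient then acts as $D=\nabla_p+\eps d\,\partial_\Xi$. With $\Lambda=1+D\cdot D$, it suffices to solve
\begin{equation}\label{eq:profile}
\Ecal(U):=-\Lambda^2U+\eps^2(c_0\partial_\Xi+\mu_0)U+\eps^{-1}N^\eps(\eps U)=0 .
\end{equation}
Inserting $U\approx E(A(\Xi))$ leads to the system
\begin{equation}\label{eq:GL}
\begin{split}
\Gcal_j(A):={}&4a_j^2A_j''+c_0A_j'+\mu_0A_j+\beta_2\bar A_\ell\bar A_m+\bigl(K_0|A_j|^2+K_2(|A_\ell|^2+|A_m|^2)\bigr)A_j\\
&+i\alpha_1a_j(\bar A_\ell\bar A_m)'+i\alpha_2\bigl(a_\ell\bar A_\ell'\bar A_m+a_m\bar A_\ell\bar A_m'\bigr)=0,\qquad\{j,\ell,m\}=\{1,2,3\}.
\end{split}
\end{equation}

The usual Landau coefficients $K_0,K_2$ are defined as follows. For constant $A$, let $E=E(A)$ and $V_2(A)=\Lambda_0^{-2}(1-P)N_2^0(E,E)$. Then
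\begin{equation}\label{eq:K}
\bigl[2N_2^0(E,V_2(A))+N_3^0(E,E,E)\bigr]_j=\bigl(K_0|A_j|^2+K_2(|A_\ell|^2+|A_m|^2)\bigr)A_j .
\end{equation}
No other monomials occur, because four unit vectors in the plane with sum zero cancel in pairs. By Assumption~\ref{ass:1}, the coefficients are real and independent of $j$.

To define $\alpha=(\alpha_1,\alpha_2)$, recall that an $\mathrm O(2)$-invariant polynomial in two vectors is a polynomial in their inner products \cite{Wey39}. So, with $\lambda(k)=1-|k|^2$, the symbol $n^\eps(k,k')$ is a polynomial in $\lambda(k)$, $\lambda(k')$ and $\lambda(k+k')$. These three quantities vanish exactly on the \emph{resonant pairs}, such as $(k_1,k_2)$. We set
\begin{equation}\label{eq:alpha}
n^0(k,k')=\tfrac{\alpha_1}4\lambda(k+k')-\tfrac{\alpha_2}4\bigl(\lambda(k)+\lambda(k')\bigr)+\text{terms of higher degree in the three $\lambda$'s}.
\end{equation}

Finally, we write \eqref{eq:GL} as a first-order system $y'=F(y)$ with polynomial $F$ on
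\[
Y=\{y=(A,B)\in\C^3\times\C^3:\ B_j=0\text{ if }a_j=0\},
\]
where $B_j=A_j'$ if $a_j\ne0$. At most one $a_j$ vanishes. In that case, the $j$-th equation is solved for $A_j'$ and the result is inserted into the other two. We denote by $Y_R$ the closed ball of radius $R$ in $Y$.

\begin{remark}\label{rem:alpha}
The reduced equations in \cite{HJ26} are \eqref{eq:GL} without the second line, up to $\Ocal(\eps)$. The two systems agree when $\alpha=0$, for instance when the whole quadratic term is $\Ocal(\eps)$, as in \cite{DSSS03}. In general the second line cannot be omitted. Take $N(u)=(1+\Delta)(u^2)-u^3$, which satisfies both assumptions with $\beta_2=0$, $K_0=-3$, $K_2=-6$ and $\alpha=(4,0)$. Suppose that solutions of \eqref{eq:profile} converge uniformly to a bounded function $E(A(\Xi))$ as $\eps\to0$. Testing $\eps^{-2}\Ecal(U)=0$ against $\varphi(\Xi)e^{-ik_j\cdot p}$ shows that $A$ solves \eqref{eq:GL} with $\alpha_1=4$. For real $A$, the imaginary part reads $a_j(A_\ell A_m)'=0$. Hence the real hexagon fronts of the shorter system do not give solutions for this $N$.
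\end{remark}

\subsection{General strategy}

The proof in \cite{HJ26} rewrites \eqref{eq:profile} as an evolution equation in the front variable, and separates infinitely many eigenvalues according to their distance from the imaginary axis. We invert the scalar linear operator by the Fourier transform instead. Two observations make this work.

First, the symbol of $\Lambda^2-\eps^2c_0\partial_\Xi$ on $e^{i\kappa\Xi+i\gamma\cdot p}$ is $(1-|\gamma+\eps\kappa d|^2)^2-i\eps^2c_0\kappa$. Its real and imaginary parts can both be $\Ocal(\eps^2)$ only if $\kappa=\Ocal(1)$ and $\gamma\in\Gamma_0$. This is true for every direction $d$.

Second, the two assumptions imply that each quadratic term carries a factor $\eps$ or a factor $\Lambda$. The linear part contains $\Lambda^2$, so it controls these terms directly. This replaces the normal-form transformation of \cite{HJ26}.

\subsection{Main results of the paper}

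For every direction $d$ and every $c_0>0$, we prove the following; see Theorem~\ref{thm:main} for the full statement.
\begin{itemize}
\item There is a reduced equation $y'=F(y)+\Ocal(\eps)$ whose bounded orbits give solutions $u=\eps E(A)+\Ocal(\eps^2)$ of \eqref{eq:SH}.
\item If $\mu_0>0$ and $K_0<0$, there are fronts connecting rolls to the trivial state.
\item If $\mu_0>0$, there are fronts connecting down-hexagons to the trivial state for an open class of nonlinearities. For $\alpha=0$, this class contains the whole parameter range of the hexagon fronts in \cite[Sec.~4.2]{HJ26}.
\end{itemize}
This is the main theorem of \cite{HJ26}, without the restriction on $d$, and with the correction to the reduced equations that Remark~\ref{rem:alpha} shows to be necessary when $\alpha\neq0$.

\subsection{Related results}

One-dimensional pattern-forming fronts were constructed by Collet and Eckmann \cite{CE86}. The centre manifold approach with an $\eps$-dependent spectral gap is due to Eckmann and Wayne \cite{EW91} and was developed further in \cite{HS99}. Doelman, Sandstede, Scheel and Schneider \cite{DSSS03} obtained hexagon fronts in one lattice direction, and \cite{HJ26} is the closest work to ours.

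Several of our tools are borrowed. Building a centre manifold from whole trajectories, with the shift as its flow, is the method of Faye and Scheel \cite{FS18}, and our cut-off is a variant of the one in \cite{FS20}. Values and derivatives at a point serve as coordinates, as in \cite{CWW19}. We prove the reduction from scratch because we need bounds that are uniform in $\eps$. The identity behind Lemma~\ref{lem:quad} is of the kind used for null forms in wave equations. The Lyapunov function and the idea of trapping an orbit of the equilibrium of least energy come from \cite{HJ26}; we shorten the argument using Nehari's constraint \cite{Neh60}. Gradient terms like those in \eqref{eq:GL} are well known in formal amplitude equations \cite{Bra89,EP98}.

\subsection{Outline of the paper}

Section~\ref{sec:spec} contains the symbol estimate and Section~\ref{sec:cm} the reduction. In Section~\ref{sec:fronts} we construct the heteroclinic orbits and prove the main theorem. Section~\ref{sec:disc} comments on the scope of the result.

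\section{Spectral analysis}\label{sec:spec}

We introduce an auxiliary parameter $\delta\in(0,1]$, which will later be fixed independently of $\eps$. We always assume that $c_0\delta^2\le a_j^2$ whenever $a_j\neq0$, and that $\eps\le\delta^3$. Put
\[
z=\frac{\Xi}{\delta^2},\qquad \eta=\frac{\eps}{\delta^2}\le1,\qquad S=\frac\delta\eps\Lambda,\qquad \Lcal=S^2-c_0\partial_z .
\]
Then $D=\nabla_p+\eta d\,\partial_z$ and $\Lcal=\delta^2\eps^{-2}(\Lambda^2-\eps^2c_0\partial_\Xi)$. Until $\delta$ is fixed, constants $C$ are independent of $\delta$ and $\eps$, while the constants in $\Ocal_\delta$ may depend on $\delta$ but not on $\eps$.

On $e^{\nu z+i\gamma\cdot p}$, the operators $D$, $S$ and $\Lcal$ act as multiplication by
\[
\zeta=i\gamma+\eta\nu d,\qquad \sigma=\frac\delta\eps(1+\zeta\cdot\zeta),\qquad \tau=\sigma^2-c_0\nu .
\]
In particular,
\begin{equation}\label{eq:crit}
\sigma=\pm2ia_j\delta^{-1}\nu+\eps\delta^{-3}\nu^2\qquad\text{for }\gamma=\pm k_j .
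\end{equation}

\begin{lemma}\label{lem:symbol}
Let $\eps$ be sufficiently small, depending on $\delta$.
\begin{enumerate}
\item For $|\Re\nu|=1$ and all $\gamma\in\Gamma$, we have $|\zeta|^2\le3+|\sigma|$ and $(1+|\sigma|)^2\le C|\tau|$.
\item In the strip $|\Re\nu|\le1$, the polynomial $\tau$ has no zeros if $\gamma\notin\Gamma_0$. For $\gamma=k_j$, it has a simple zero at $\nu=0$ and, if $a_j\ne0$, one further simple zero $\nu_j$ with $|\nu_j|\le\frac12$. It has no others.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=\nu_r+i\kappa$ with $|\nu_r|\le1$, and let $k=\gamma+\eta\kappa d\in\R^2$. Then $\zeta=ik+\eta\nu_rd$ and
\[
\rho:=\Re\sigma=\frac\delta\eps\bigl(1-|k|^2+\eta^2\nu_r^2\bigr),\qquad \Im\sigma=\frac{2\nu_r}\delta\,k\cdot d .
\]
Hence $|k|^2\le2+|\rho|$. This gives the bound on $\zeta$, and also $\Im\sigma=\Ocal_\delta((1+|\rho|)^{1/2})$. With $M=\rho^2+|\kappa|$, it follows that
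\[
\tau=\rho^2-ic_0\kappa+\Ocal_\delta\bigl((1+M)^{3/4}\bigr),\qquad(1+|\sigma|)^2=\rho^2+\Ocal_\delta\bigl((1+M)^{3/4}\bigr).
\]
So there is $M_\delta\ge1$, independent of $\eps$, such that $M\ge M_\delta$ implies $|\tau|\ge\frac14\min(1,c_0)M$ and $(1+|\sigma|)^2\le2M$. In this region, (a) holds and $\tau\neq0$.

If $M\le M_\delta$, then $|k|=1+\Ocal_\delta(\eps)$ and $\gamma=k+\Ocal_\delta(\eps)$. For small $\eps$ this forces $\gamma=\pm k_j$ for some $j$. By \eqref{eq:crit}, $\sigma$ and $\tau$ converge as $\eps\to0$, uniformly for $|\nu_r|\le1$ and $|\kappa|\le M_\delta$, to
\[
\sigma_0=\pm2ia_j\delta^{-1}\nu,\qquad\tau_0=-\nu\bigl(4a_j^2\delta^{-2}\nu+c_0\bigr).
\]
For $|\nu|\ge1$ we have $|\tau_0|\ge\max(\frac34|\sigma_0|^2,c_0|\nu|)$. This is trivial if $a_j=0$, and follows from $c_0\le a_j^2\delta^{-2}$ otherwise. This proves (a). The zeros of $\tau_0$ are $0$ and, if $a_j\ne0$, the point $-c_0\delta^2/(4a_j^2)\in[-\frac14,0)$. Since $\tau$ vanishes at $\nu=0$, Rouch\'e's theorem gives (b).
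\end{proof}

\section{Centre manifold theory and reduced equations}\label{sec:cm}

\subsection{Functional analytic set-up and the linear problem}

Fix $s=20$. For a function $w(z,p)$, let $|w|_t$ be its norm in the algebra $H^s((t-1,t+1)\times\T)$, and let
\[
\|w\|^2=\int_\R|w|_t^2\,e^{-2|t|}\,dt\asymp\|w/\cosh z\|^2_{H^s(\R\times\T)} .
\]
We collect the derivatives that we need in
\[
JU=(U,DU,\dots,D^4U,\ SU,DSU,D^2SU),\qquad \tilde J(f,g)=(f,Df,D^2f,g).
\]
Let $\Zcal$ be the Banach space of real functions $U$ with finite norm $\|JU\|$. Define $\pi U=(A,B)\in Y$ by $A_j=[U]_j(0)$ and, if $a_j\ne0$, $B_j=\partial_\Xi[U]_j(0)$.

\begin{lemma}\label{lem:linear}
Let $\eps$ be as in Lemma~\ref{lem:symbol}. For $y\in Y$ and real $f,g$ with $\|\tilde J(f,g)\|<\infty$, the problem
\[
\Lcal U=Sf+g,\qquad\pi U=y
\]
has a unique solution $U\in\Zcal$. It satisfies $\|JU\|\le C_1(|y|+\|\tilde J(f,g)\|)$, with $C_1$ independent of $\delta$ and $\eps$.
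\end{lemma}

\begin{proof}
\emph{The kernel.} If $U\in\Zcal$ and $\Lcal U=0$, each Fourier coefficient of $U$ solves an ODE with characteristic polynomial $\tau$. The weight allows only exponents with $|\Re\nu|<1$. By Lemma~\ref{lem:symbol}(b), the kernel therefore consists of the functions
\[
\phi_y=\sum_j\Bigl(A_j+\delta^2B_j\frac{e^{\nu_jz}-1}{\nu_j}\Bigr)e^{ik_j\cdot p}+c.c.,\qquad y=(A,B)\in Y,
\]
where the second term is absent if $a_j=0$. Since $\pi\phi_y=y$, uniqueness follows. By \eqref{eq:crit}, $[S\phi_y]_j=\delta B_j(2ia_j+\eta\nu_j)e^{\nu_jz}$. As $|\nu_j|\le\frac12$, we obtain
\begin{equation}\label{eq:kernel}
\|J\phi_y\|\le C(|A|+\delta|B|).
\end{equation}

\emph{A particular solution.} Let $f_0=f/\cosh z$ and $g_0=g/\cosh z$, so that $(f,g)=\frac12\sum_\pm e^{\pm z}(f_0,g_0)$. Define $V_\pm$ by their Fourier transforms on $\R\times\T$,
\[
\hat V_\pm(\kappa,\gamma)=\frac{\sigma\hat f_0+\hat g_0}{\tau}\bigg|_{\nu=\pm1+i\kappa}.
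\]
Then $V=\frac12\sum_\pm e^{\pm z}V_\pm$ is real and solves $\Lcal V=Sf+g$. By Lemma~\ref{lem:symbol}(a), the symbol of $J$ on these two lines is at most $C(1+|\zeta|^2)(1+|\sigma|)$. The Fourier transform of $e^{\mp z}J(e^{\pm z}V_\pm)$ is thus bounded by
\[
C(1+|\zeta|^2)\frac{|\sigma||\hat f_0|+|\hat g_0|}{1+|\sigma|}\le C\bigl((1+|\gamma+\eta\kappa d|^2)|\hat f_0|+|\hat g_0|\bigr).
\]
The symbol of $D$ is $i(\gamma+\eta\kappa d)$, and $e^{\pm z}/\cosh z$ is bounded with all its derivatives. Hence Plancherel's theorem and the Leibniz rule give $\|JV\|\le C\|\tilde J(f,g)\|$.

\emph{The initial value.} By \eqref{eq:crit}, $[SV]_j=2ia_j\delta\,\partial_\Xi[V]_j+\eps\delta^{-3}\partial_z^2[V]_j$. So, by Sobolev embedding, $(A,B)=\pi V$ satisfies $|A|+\delta|B|\le C\|JV\|$. In view of \eqref{eq:kernel}, the function $U=V-\phi_{\pi V}+\phi_y$ has the required properties.
\end{proof}

\subsection{The rescaled system}

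\begin{lemma}\label{lem:quad}
There are bilinear differential operators $Q_0,Q_1$ with coefficients bounded in $\eps$ such that
\[
N_2^\eps(U,U)=bU^2+\Lambda Q_0(U,U)+Q_1(\Lambda U,U),\qquad 2b=\eps\beta_2+\Ocal(\eps^2).
\]
Both have order at most two in each argument, except that $Q_1$ may have order three in its second argument. On resonant pairs, their symbols are $\frac14\alpha_1+\Ocal(\eps)$ and $-\frac12\alpha_2+\Ocal(\eps)$, respectively.
\end{lemma}

\begin{proof}
The symbol $n^\eps$ is a combination of monomials $|k|^{2\ell}|k'|^{2\ell'}(k\cdot k')^m$ with $2\ell+m\le3$ and $2\ell'+m\le3$. Substituting $|k|^2=1-\lambda(k)$ and $|k'|^2=1-\lambda(k')$, and using the symmetry of $n^\eps$, we get
\[
n^\eps=\psi(k\cdot k')+\lambda(k)\,h(k,k')+\lambda(k')\,h(k',k).
\]
Here $\psi$ has degree at most three, and $h$ is an invariant polynomial of degree at most one in its first argument and three in its second. Write $\psi(t)=b+(1+2t)q(t)$ with $\deg q\le2$, and use the identity
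\[
1+2k\cdot k'=\lambda(k)+\lambda(k')-\lambda(k+k').
\]
This gives the decomposition, with symbols $-q(k\cdot k')$ for $Q_0$ and $2q(k\cdot k')+2h(k,k')$ for $Q_1$. The constant term in the three $\lambda$'s is $b=n^\eps(k_1,k_2)$, and the linear terms are identified by \eqref{eq:alpha}.
\end{proof}

Let $N^\eps_{\ge3}$ collect the terms of degree at least three. Multiplying \eqref{eq:profile} by $\delta^2\eps^{-2}$, we obtain
\begin{equation}\label{eq:rescaled}
\Lcal U=\delta\bigl(Sf(U)+g(U)\bigr),
\end{equation}
where
\[
f(U)=Q_0(U,U),\qquad g(U)=Q_1(SU,U)+\delta\bigl(\mu_0U+\eps^{-1}bU^2+\eps^{-3}N^\eps_{\ge3}(\eps U)\bigr).
\]
By the bounds on the orders in Lemma~\ref{lem:quad},
\begin{equation}\label{eq:poly}
\tilde J(f(U),g(U))=\mathcal P(JU)
\end{equation}
for a polynomial $\mathcal P$ with $\mathcal P(0)=0$ whose coefficients are bounded uniformly in $\delta$ and $\eps$. Thus the right-hand side of \eqref{eq:rescaled} is a perturbation of size $\delta$ in the norms of Lemma~\ref{lem:linear}.

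\subsection{The reduced equations}

The next lemma is the usual multiple-scale calculation, in the variables $(\Xi,p)$. Let $I$ be a bounded interval. In the lemma and its proof, $\Ocal(\eps^n)$ stands for $\eps^n\mathcal R(U)$, where $\mathcal R$ is a polynomial map from $H^s(I\times\T)$ to $H^{s-12}(I\times\T)\subset C^4$ whose multilinear parts are bounded uniformly in $\eps$. On bounded sets, such a term has both size and Lipschitz constant at most $C\eps^n$.

\begin{lemma}\label{lem:expand}
Let $U\in H^s(I\times\T)$ be real with $(1-P)\Ecal(U)=0$, and let $A_j=[U]_j$. Then
\[
U=E(A)+\Ocal(\eps),\qquad\eps^{-2}[\Ecal(U)]_j=\Gcal_j(A)+\Ocal(\eps).
\]
\end{lemma}

\begin{proof}
Write $U=E+V$ with $E=E(A)$. Up to $\Ocal(\eps^2)$ we may replace $D$ by $\nabla_p$ in $\eps N_2^0$, so the hypothesis reads
\[
\Lambda_0^2V=(\Lambda_0^2-\Lambda^2)V+\eps(1-P)N_2^0(U,U)+\Ocal(\eps^2).
\]
The operator $\Lambda_0^2$ has a bounded inverse on the range of $1-P$, and $\Lambda_0^2-\Lambda^2$ is $\eps$ times an operator of order four. Hence $V=\Ocal(\eps)$, with a loss of four derivatives. Inserting this again gives $V=\eps V_2(A)+\Ocal(\eps^2)$, with a loss of eight.

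On the mode $\pm k_j$ we have $\eps^{-1}\Lambda=\pm2ia_j\partial_\Xi+\eps\partial_\Xi^2$. Losing at most four more derivatives, we find
\[
\eps^{-2}[\Ecal(U)]_j=4a_j^2A_j''+c_0A_j'+\mu_0A_j+\eps^{-1}[N_2^\eps(E,E)]_j+\bigl[2N_2^0(E,V_2)+N_3^0(E,E,E)\bigr]_j+\Ocal(\eps).
\]
The last bracket is \eqref{eq:K}. The only two modes in $\Gamma_0$ with sum $k_j$ are $-k_\ell$ and $-k_m$. So Lemma~\ref{lem:quad} gives
\[
\eps^{-1}[N_2^\eps(E,E)]_j=\beta_2\bar A_\ell\bar A_m+i\alpha_1a_j(\bar A_\ell\bar A_m)'+i\alpha_2\bigl(a_\ell\bar A_\ell'\bar A_m+a_m\bar A_\ell\bar A_m'\bigr)+\Ocal(\eps).\qedhere
\]
\end{proof}

\subsection{Fixed-point argument and centre manifold theorem}

\begin{theorem}\label{thm:cm}
For every $R>0$ there are $\eps_0,C>0$ and, for $0<\eps<\eps_0$, Lipschitz maps $F_\eps:Y\to Y$ and $\Phi_\eps:Y\to C^4(\T)$ that vanish at the origin and have the following properties.
\begin{enumerate}
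\item On $Y_R$, the maps $F_\eps-F$ and $(A,B)\mapsto\Phi_\eps(A,B)-E(A)$ have Lipschitz constant at most $C\eps$.
\item If $y:\R\to Y_R$ solves the \emph{reduced equation}
\begin{equation}\label{eq:reduced}
y'=F_\eps(y),
\end{equation}
then $U(\Xi,\cdot)=\Phi_\eps(y(\Xi))$ is a classical solution of \eqref{eq:profile}.
\item If $U=U(p)$ solves \eqref{eq:profile} and $\|U\|_{H^{s+4}(\T)}+\eps^{-1}\|\Lambda_0U\|_{H^{s+2}(\T)}\le R$, then $F_\eps(\pi U)=0$ and $\Phi_\eps(\pi U)=U$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the cut-off.} Let $r>0$, and let $\chi$ be a Lipschitz function equal to $1$ on $[0,r]$ and to $0$ on $[2r,\infty)$. Take $\vartheta\in C_c^\infty(-1,1)$ with $\int\vartheta=1$, and set
\[
\chi_U(z)=\int_\R\vartheta(z-t)\,\chi(|JU|_t)\,dt,\qquad\mathcal N(U)=\bigl(\chi_Uf(U),\chi_Ug(U)\bigr).
\]
The map $w\mapsto\chi(|w|_t)\mathcal P(w)$ is globally Lipschitz on the algebra $H^s((t-1,t+1)\times\T)$. By \eqref{eq:poly} and the Leibniz rule,
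\[
|\tilde J(\mathcal N(U)-\mathcal N(V))|_{t_0}\le C\int_{t_0-2}^{t_0+2}|J(U-V)|_t\,dt ,
\]
with $C$ depending on $r$. Squaring and integrating against $e^{-2|t_0|}$ yields
\[
\|\tilde J(\mathcal N(U)-\mathcal N(V))\|\le C_r\|J(U-V)\|,
\]
where $C_r$ is independent of $\delta$ and $\eps$.

\emph{Step 2: the contraction.} Consider the modified equation
\begin{equation}\label{eq:modified}
\Lcal U=\delta\bigl(S(\chi_Uf(U))+\chi_Ug(U)\bigr).
\end{equation}
Suppose that $\delta C_1C_r\le\frac12$. By Lemma~\ref{lem:linear} and the contraction principle, for each $y\in Y$ there is exactly one solution $U_y\in\Zcal$ of \eqref{eq:modified} with $\pi U_y=y$. Moreover,
\begin{equation}\label{eq:lip}
U_0=0,\qquad\|J(U_y-U_{\tilde y})\|\le2C_1|y-\tilde y| .
\end{equation}
Hence there is a constant $C_2$, independent of $r$, $\delta$ and $\eps$, such that $|JU_y|_t\le C_2R$ for $y\in Y_R$ and $|t|\le2$. After enlarging $C_2$, every $U$ as in (c) also satisfies $|JU|_t\le C_2R$ for all $t$.

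We now choose $r=C_2R$, then fix $\delta$ with $\delta C_1C_r\le\frac12$, and finally take $\eps$ small. For $y\in Y_R$ we have $\chi_{U_y}=1$ on $|z|\le1$, so $U_y$ solves \eqref{eq:profile} there. From now on, constants may depend on $R$ and $\delta$.

\emph{Step 3: the flow.} Define
\[
F_\eps(y)=\pi\partial_\Xi U_y,\qquad\Phi_\eps(y)=U_y(0,\cdot).
\]
Both maps are Lipschitz by \eqref{eq:lip} and Sobolev embedding. Equation \eqref{eq:modified} and the space $\Zcal$ are invariant under shifts in $\Xi$. By uniqueness, the shift of $U_{y_0}$ by $\Xi$ equals $U_{y(\Xi)}$, where $y(\Xi)$ is $\pi$ of that shift. Differentiating shows that $y(\Xi)$ is the solution of \eqref{eq:reduced} with $y(0)=y_0$, and $U_{y_0}(\Xi,\cdot)=\Phi_\eps(y(\Xi))$. If this solution stays in $Y_R$, then $\chi_{U_{y_0}}\equiv1$, which proves (b). A function $U$ as in (c) lies in $\Zcal$ and has $\chi_U\equiv1$. Hence $U=U_{\pi U}$, which proves (c).

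\emph{Step 4: the expansion.} For $y\in Y_R$, apply Lemma~\ref{lem:expand} to $U_y$ on $|z|<1$ and evaluate at $\Xi=0$. With $A_j=[U_y]_j$, this gives $\Phi_\eps(y)=E(A(0))+\Ocal(\eps)$ and $\Gcal_j(A)(0)=\Ocal(\eps)$. By \eqref{eq:lip}, the remainders have size and Lipschitz constant $\Ocal(\eps)$ as functions of $y$. The components of $F_\eps(y)$ are $A_j'(0)$ and, for $a_j\ne0$, $A_j''(0)$. Solving for them as in the definition of $F$ proves (a).
\end{proof}

\section{Analysis of reduced equations and pattern interfaces}\label{sec:fronts}

In Sections~\ref{sec:eq}--\ref{sec:pers} we assume $\mu_0>0$ and $K_0<0$. The eigenvalues of the linearisation of $F$ at the origin are the roots of $4a_j^2\nu^2+c_0\nu+\mu_0$, $j=1,2,3$. They have negative real parts, so the origin is linearly stable.

\subsection{Equilibria}\label{sec:eq}

Rolls and, if $K_0+2K_2<0$, down-hexagons are the constant solutions
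\[
\Ar=A_{\rm roll}(1,0,0),\qquad\Ah=-A_{\rm hex}(1,1,1)
\]
of \eqref{eq:GL}. Here $A_{\rm roll}$ is the positive root of $\mu_0+K_0h^2$, and $A_{\rm hex}$ is the positive root of $\mu_0-\beta_2h+(K_0+2K_2)h^2$. Both roots are simple.

\begin{lemma}\label{lem:patterns}
Let $A^*\in\{\Ar,\Ah\}$. For small $\eps$, equation \eqref{eq:profile} has a solution $U_*=U_*(p)$ with $\|U_*-E(A^*)\|_{H^{s+4}(\T)}\le C\eps$.
\end{lemma}

\begin{proof}
This is a standard Lyapunov--Schmidt reduction. For rolls, we work with the even functions of $p_1$ in $H^{s+4}(\T)$. For hexagons, we work with the functions invariant under rotation by $\pi/3$. In either space, the range of $P$ is spanned by $E(A^*)$.

For $U=tE(A^*)+V$ with $t\in[0,2]$ and $PV=0$, the equation $(1-P)\Ecal(U)=0$ reads
\[
V=\Lambda_0^{-2}(1-P)\bigl(\eps^2\mu_0U+\eps^{-1}N^\eps(\eps U)\bigr).
\]
By contraction, it has a solution $V=\Ocal(\eps)$ that depends continuously on $t$. It remains to solve the single real equation $[\Ecal(U)]_1=0$. By Lemma~\ref{lem:expand}, this has the form $\Gcal_1(tA^*)+\Ocal(\eps)=0$. Since $t=1$ is a simple zero of $\Gcal_1(tA^*)$, the intermediate value theorem gives a solution $t=1+\Ocal(\eps)$.
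\end{proof}

\subsection{Construction of heteroclinic orbits}

We consider real amplitudes in one of two invariant subspaces $X$:
\begin{itemize}
\item $X=\R\times\{0\}\times\{0\}$, for arbitrary $\alpha$;
\item $X=\R^3$, if $\alpha=0$ and $K_0+2K_2<0$.
\end{itemize}
On $X$, system \eqref{eq:GL} takes the form $\mathcal DA''+c_0A'+\nabla W(A)=0$, where $\mathcal D=\operatorname{diag}(4a_j^2)\ge0$ and
\begin{equation}\label{eq:W}
W(A)=\frac{\mu_0}2|A|^2+\frac{K_0}4|A|^4+\beta_2A_1A_2A_3+\frac{K_2-K_0}2\sum_{j<\ell}A_j^2A_\ell^2 .
\end{equation}
The energy $H=\frac12\langle\mathcal DB,B\rangle+W(A)$ satisfies $H'=-c_0|A'|^2$ along orbits.

Since $0\le\sum_{j<\ell}A_j^2A_\ell^2\le\frac13|A|^4$, the quartic part of $W$ is negative on $X\setminus\{0\}$. So on each ray from the origin, $W$ has exactly one non-zero critical point, and this is a non-degenerate maximum. These points form a smooth compact hypersurface $\Sigma\subset X$ that is transversal to the rays. It bounds a domain $\Omega\ni0$ and contains all non-zero critical points of $W$.

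\begin{proposition}\label{prop:het}
Let $A^*$ minimise $W$ on $\Sigma$. Then $F$ has a real orbit that converges to $(A^*,0)$ exponentially fast as $\Xi\to-\infty$, and to $0$ as $\Xi\to+\infty$.
\end{proposition}

\begin{proof}
The derivative of $W$ at $A^*$ vanishes along $\Sigma$ and along the ray, so $\nabla W(A^*)=0$. The Hessian $W''=W''(A^*)$ is non-negative on $T_{A^*}\Sigma$, and $\langle W''A^*,A^*\rangle<0$. The smallest eigenvalue of the symmetric matrix $\nu^2\mathcal D+c_0\nu+W''$ on $X$ is therefore negative at $\nu=0$, and it is positive for large $\nu$. Hence there are $\nu>0$ and $e\in X\setminus\{0\}$ with
\[
(\nu^2\mathcal D+c_0\nu+W'')e=0 .
\]
It follows that $\langle W''e,e\rangle<0$, so $e$ is transversal to $\Sigma$. Moreover, $e^{\nu\Xi}e$ solves the linearisation at $A^*$.

We use the unstable manifold theorem \cite[Ch.~IX]{Har02}. It gives a $C^1$ manifold through $(A^*,0)$, tangent to the spectral subspace of the eigenvalues with positive real part, whose orbits converge to $(A^*,0)$ exponentially in backward time. Because $e$ is transversal to $\Sigma$, this manifold contains a point with $A\in\Omega$. The orbit through that point is not constant, so $H<W(A^*)$ along it. It cannot reach $\Sigma$, where $H\ge W\ge W(A^*)$. Thus $A$ stays in $\Omega$ in forward time, and $B$ stays bounded. By LaSalle's principle, the $\omega$-limit set consists of equilibria with $A\in\bar\Omega$ and $W(A)<W(A^*)$. The only such equilibrium is $0$.
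\end{proof}

In the first subspace, $\Sigma=\{\pm\Ar\}$, so Proposition~\ref{prop:het} applies to rolls. The next lemma identifies the minimiser in the second.

\begin{lemma}\label{lem:min}
Let $X=\R^3$ and $\beta_2\ge0$. Then $\min_\Sigma W=\min\{W(\Ah),W(\Ar)\}$. If $K_2\le K_0$, the minimum is $W(\Ah)$.
\end{lemma}

\begin{proof}
We have $\min_\Sigma W=\min_{|A|=1}\max_{t>0}W(tA)$. If $K_2\le K_0$, then for given $|A|$ the last two terms of \eqref{eq:W} are both smallest in the direction $-(1,1,1)$. So $\Ah$ is a minimiser.

Let $K_2>K_0$. Replacing each $A_j$ by $-|A_j|$ does not increase $W$, so there is a minimiser $-(x_1,x_2,x_3)$ with all $x_j\ge0$. The equation $x_\ell\partial_jW=x_j\partial_\ell W$ at this critical point reads
\[
(x_j^2-x_\ell^2)\bigl(\beta_2x_m-(K_2-K_0)x_jx_\ell\bigr)=0 .
\]
If the $x_j$ were all distinct, we would get $\beta_2x_m^2=(K_2-K_0)x_1x_2x_3$ for each $m$. This would force $\beta_2=0$ and then $x_jx_\ell=0$ for all $j\neq\ell$, a contradiction. So we may assume $x_2=x_3$. If $x_2=0$ we have rolls, and if $x_1=x_2$ we have $\Ah$. Otherwise $\beta_2=(K_2-K_0)x_1$, and $\partial_2W=0$ becomes $\mu_0+K_0x_1^2=-(K_0+K_2)x_2^2$. Inserting both relations and using $W(\Ar)=-\mu_0^2/(4K_0)$, we find
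\[
W=W(\Ar)+\frac{(K_0+K_2)(K_2-K_0)}{4K_0}\,x_2^4>W(\Ar),
\]
since $K_0+K_2<0$. This contradicts minimality.
\end{proof}

Consequently, Proposition~\ref{prop:het} applies to $\Ah$ whenever
\begin{equation}\label{eq:hexcond}
\alpha=0,\qquad\beta_2\ge0,\qquad K_0<0,\qquad K_0+2K_2<0,\qquad W(\Ah)\le W(\Ar).
\end{equation}
The last inequality is automatic if $K_2\le K_0$. For $K_0<K_2<0$, the threshold $\mu_1$ in \cite[Sec.~4.2]{HJ26} is the value of $\mu_0$ at which the two energies cross. So \eqref{eq:hexcond} covers both parameter ranges considered there.

\subsection{Persistence of heteroclinic orbits}\label{sec:pers}

We now return to the full space $Y$, since neither the gradient terms nor the $\Ocal(\eps)$-remainder need preserve real amplitudes. The equilibria are not hyperbolic in $Y$, but the following standard argument does not require this. By a \emph{front from $y_*$} we mean an orbit that converges to $y_*$ exponentially fast as $\Xi\to-\infty$, and to $0$ as $\Xi\to+\infty$.

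\begin{lemma}\label{lem:persist}
Let $y^0:\R\to Y_{R-1}$ be a front of $F$ from $y_*$. Let $\tilde F$ be a vector field with $\tilde F(0)=\tilde F(\tilde y_*)=0$ and
\[
\operatorname{Lip}_{Y_R}(\tilde F-F)+|\tilde y_*-y_*|\le\kappa .
\]
If $\kappa$ is small enough, then $\tilde F$ has a front $y:\R\to Y_R$ from $\tilde y_*$ with $\sup|y-y^0|\le C\kappa$.
\end{lemma}

\begin{proof}
Let $L$ be the Jacobian of $F$ at $y_*$, and let $\Pi$ be its spectral projection for the eigenvalues with positive real part. Choose $\omega>0$ smaller than these real parts and than the decay rate of $w^0=y^0-y_*$. We use the norm $\sup_{\Xi\le0}e^{-\omega\Xi}|w(\Xi)|$. After a shift, $w^0$ has norm at most $\varrho$, with $\varrho$ as small as we wish. Put $h(w)=F(y_*+w)-Lw$ and $\tilde h(w)=\tilde F(\tilde y_*+w)-Lw$, and consider the equation
\[
w(\Xi)=e^{L\Xi}\Pi w^0(0)+\int_0^\Xi e^{L(\Xi-t)}\Pi\tilde h(w(t))\,dt+\int_{-\infty}^\Xi e^{L(\Xi-t)}(1-\Pi)\tilde h(w(t))\,dt .
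\]
The function $w^0$ solves it with $h$ in place of $\tilde h$. For $|w|\le2\varrho$, the Lipschitz constant of $\tilde h$ is at most $C(\varrho+\kappa)$, and $|\tilde h(w)-h(w)|\le C\kappa|w|$. So, for small $\varrho$ and $\kappa$, the right-hand side is a contraction on the ball of radius $\varrho$ about $w^0$, and its fixed point $w$ lies within $C\kappa$ of $w^0$. Then $y=\tilde y_*+w$ is the required orbit for $\Xi\le0$.

Since the origin is linearly stable, there are an inner product, a ball about $0$ and a constant $c>0$ such that $\langle F(v)-F(\tilde v),v-\tilde v\rangle\le-c|v-\tilde v|^2$ in that ball. For small $\kappa$, the same holds for $\tilde F$ with $c/2$. Fix a time after which $y^0$ stays in the ball of half the radius. By Gronwall's inequality, $|y-y^0|\le C\kappa$ up to that time. Afterwards $y$ stays in the ball and converges to $0$, and $|y-y^0|'\le-c|y-y^0|+C\kappa$. This preserves the bound.
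\end{proof}

\subsection{Pattern interfaces corresponding to heteroclinic orbits}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold. Fix any direction $d\in S^1$, any $c_0>0$ and any $\mu_0\in\R$.
\begin{enumerate}
\item For every $R>0$ there is $\eps_0>0$ such that, for $0<\eps<\eps_0$, every orbit $(A,B):\R\to Y_R$ of the reduced equation \eqref{eq:reduced} gives a classical solution of \eqref{eq:SH} with
\begin{equation}\label{eq:u}
u(t,x)=2\eps\sum_{j=1}^3\Re\Bigl(A_j\bigl(\eps(d\cdot x-\eps c_0t)\bigr)e^{ik_j\cdot x}\Bigr)+\Ocal(\eps^2),
\end{equation}
uniformly in $(t,x)$. For real amplitudes, the summands are $A_j\cos(k_j\cdot x)$.
\item Let $\mu_0>0$ and $K_0<0$. For all small $\eps$, equation \eqref{eq:SH} has a solution $u=\mathcal U(d\cdot x-\eps c_0t,x)$, with $\mathcal U$ defined on $\R\times\T$, such that
\[
\lim_{\xi\to-\infty}\mathcal U(\xi,p)=2\eps A_{\rm roll}\cos p_1+\Ocal(\eps^2),\qquad\lim_{\xi\to+\infty}\mathcal U(\xi,p)=0 .
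\]
\item Let $\mu_0>0$. There is an open set of coefficients $(\beta_2,K_0,K_2,\alpha_1,\alpha_2)\in\R^5$, containing all those that satisfy \eqref{eq:hexcond}, for which the same holds with
\[
\lim_{\xi\to-\infty}\mathcal U(\xi,p)=-2\eps A_{\rm hex}\sum_{j=1}^3\cos(k_j\cdot p)+\Ocal(\eps^2),\qquad\lim_{\xi\to+\infty}\mathcal U(\xi,p)=0 .
\]
\end{enumerate}
In (b) and (c), the limit at $-\infty$ is a stationary solution of \eqref{eq:SH}, and \eqref{eq:u} holds with an $\eps$-independent solution $A$ of \eqref{eq:GL}. This solution is real in (b), and also in (c) under \eqref{eq:hexcond}.
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:cm}(a) and (b).

Under the hypotheses of (b), Proposition~\ref{prop:het} gives a front $y^0$ of $F$ from $(A^*,0)$ with $A^*=\Ar$. Under \eqref{eq:hexcond}, Proposition~\ref{prop:het} and Lemma~\ref{lem:min} give one with $A^*=\Ah$. Both $F$ and $\Ah$ depend smoothly on the five coefficients. So, by Lemma~\ref{lem:persist}, a front from $(\Ah,0)$ exists on an open set of coefficients containing \eqref{eq:hexcond}.

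In either case, let $U_*$ be the pattern from Lemma~\ref{lem:patterns}. Since $\Lambda_0E(A^*)=0$, we can choose $R$ independently of $\eps$ so that $y^0$ stays in $Y_{R-1}$ and Theorem~\ref{thm:cm}(c) applies to $U_*$. Then $\pi U_*=(A^*,0)+\Ocal(\eps)$ is a zero of $F_\eps$. By Theorem~\ref{thm:cm}(a), Lemma~\ref{lem:persist} applies to $\tilde F=F_\eps$ with $\kappa=C\eps$. It gives a front $y=y^0+\Ocal(\eps)$ of $F_\eps$ from $\pi U_*$. By Theorem~\ref{thm:cm}(b),
\[
\mathcal U(\xi,\cdot)=\eps\,\Phi_\eps(y(\eps\xi))
\]
defines a solution of \eqref{eq:SH}. Its limits in $C^4(\T)$ are $\eps\Phi_\eps(\pi U_*)=\eps U_*$ and $\eps\Phi_\eps(0)=0$.
\end{proof}

The five coefficients depend continuously on $\beta_2$ and the coefficients of $N^0$. Hence (b) and (c) hold on open classes of admissible polynomial nonlinearities. Both classes contain $N^\eps(u)=\frac12\eps\beta_2u^2-u^3$ with $\beta_2\ge0$, for which $K_0=-3$, $K_2=-6$ and $\alpha=0$.

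\section{Discussion}\label{sec:disc}

\paragraph{The set of allowed angles.}
In \cite[Sec.~6]{HJ26}, the case $\cot\theta\notin\sqrt3\,\Q$ is left open and a small-divisor problem is expected. Lemma~\ref{lem:symbol} shows that none arises. Away from the critical modes, the line $\gamma+\R d$ comes close to the unit circle only at non-zero frequencies in the front variable, and there the transport term $c_0\partial_z$ keeps the symbol away from zero.

\paragraph{Scope.}
Our reduction concerns solutions of size $R\eps$ for arbitrary fixed $R$, which is what the main theorem requires. We do not reprove the auxiliary bound of \cite{HJ26} on the size of the centre manifold, nor their results for square lattices. For large $\alpha$, parts (a) and (b) of Theorem~\ref{thm:main} still apply. The existence of hexagon fronts then becomes a question about the ODE \eqref{eq:GL}, which we leave open.

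\end{document}
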